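\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\O{{\mathscr O}}
\def\Cox{{\mathcal R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\title{\Large\bf Ascent of the Mori dream property from\\ very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
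\maketitle

\begin{abstract}
Let $Y$ be any smooth complex projective variety of dimension at least three. We prove that if a very general, sufficiently ample hypersurface in $Y$ is a Mori dream space, then so is $Y$, and the two varieties have the same nef, movable and effective cones. This leads to a complete description of the smooth varieties whose very general hypersurfaces of large degree are Mori dream spaces. For surfaces in a threefold, it happens only when the threefold is regular and has Picard number one.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth ample divisor in a smooth projective variety $Y$. The Lefschetz theorems compare the Picard groups of $X$ and $Y$, but not their birational geometry. The nef cone can grow on passing to $X$ \cite{HLW,Sze}, and finite generation of the Cox ring can be lost: Ottem \cite{Ott} proved that a very general hypersurface of bidegree $(d,e)$ in $\PP^1\times\PP^n$ is not a Mori dream space once $d>n$ and $e\ge2$. He asked when a sufficiently ample hypersurface in a Mori dream space is again one.

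We solve this problem for all smooth ambient varieties, with no finiteness assumption on $Y$. The main point is that finite generation, which need not descend from $Y$ to a very general hypersurface, always \emph{ascends} from such a hypersurface to $Y$.

Recall that $Y$ is a Mori dream space if and only if $q(Y)=h^1(\O_Y)$ is zero and its Cox ring is finitely generated \cite{HK}. In that case the \emph{irrelevant locus} of $Y$ is the subset of the spectrum of the Cox ring where all sections of ample line bundles vanish. It always has codimension at least two.

\begin{theorem}\label{main}
Let $Y$ be a smooth complex projective variety of dimension at least three, let $A$ be a sufficiently ample divisor, and let $X\in|A|$ be very general.
\begin{enumerate}[(i)]
\item If $X$ is a Mori dream space, then so is $Y$. Moreover, the Cox ring of $X$ is then a finite module over that of $Y$, and restriction identifies the nef, movable and effective cones of $Y$ with those of $X$.
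\item $X$ is a Mori dream space if and only if $Y$ is a Mori dream space whose irrelevant locus has codimension at least three.
\end{enumerate}
\end{theorem}

In particular the two failures of the Lefschetz principle mentioned above are linked. For a very general hypersurface of large degree, a single nef or effective class which is not nef or effective on $Y$ rules out finite generation.

Behind Theorem \ref{main} is a dichotomy which holds for every $Y$, including irregular varieties. Write $\dim Y=n+1$ and fix a very ample divisor $B$. Choose finite projections $\pi_1,\dots,\pi_r\colon Y\to\PP^{n+1}$, given by sections of $B$, whose ramification divisors have no common point. Let
\begin{equation}\label{theta}
\theta_1,\dots,\theta_r\in H^0(Y,G),\qquad G=K_Y+(n+2)B,
\end{equation}
be their Jacobian determinants. These choices are kept throughout the paper.

\begin{theorem}\label{dichotomy}
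Let $Y$ be as in Theorem \ref{main} and let $A$ be sufficiently ample.
\begin{enumerate}[(i)]
\item Suppose that the maps $\theta_i\colon H^1(Y,D)\to H^1(Y,D+G)$ vanish for all $i$ and all divisors $D$. Then for every $X\in|A|$ and every $D$, each $s\in H^0(X,\O_X(D))$ satisfies an equation
$$s^r+a_1s^{r-1}+\dots+a_r=0\quad\text{on }X,\qquad a_k\in H^0(Y,kD).$$
\item Suppose that some $\theta_i$ is non-zero on $H^1(Y,D)$. Then for very general $X\in|A|$ the ring
$$\bigoplus_{a,b\in\ZZ}H^0\bigl(X,\O_X(a(D+B)+bA)\bigr)$$
is not finitely generated.
\end{enumerate}
\end{theorem}

\section*{Surfaces in threefolds}
For surfaces the answer is especially simple.

\begin{corollary}\label{surfaces}
A very general, sufficiently ample surface in a smooth projective threefold $Y$ is a Mori dream space if and only if $q(Y)=0$ and $\rho(Y)=1$.
\end{corollary}

So if $q(Y)=0$ and $\rho(Y)=2$, one of the two boundary rays of the nef cone of the surface contains no non-zero semiample class. Ottem's analogues of Mumford's example in $\PP^1\times\PP^2$ show this behaviour, and the corollary says that it occurs in every such threefold.

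\section*{Relation to earlier work}
The `if' direction of Theorem \ref{main}(ii) goes back to Hausen \cite{Hau}, Jow \cite{Jow} and Artebani--Laface \cite{AL}; see also \cite{Wan}. When the irrelevant locus has codimension two, the Cox ring of a hypersurface needs new generators. Herrera--Laface--Ugaglia \cite{HLU} describe it as an intersection of localizations, and it has been computed in a number of finitely generated cases \cite{Ott,Den,DL,PIS}. All of these works start from an ambient Mori dream space. Ottem's proof of infinite generation specializes to images of projective bundles over elliptic curves, and depends on the geometry of $\PP^1\times\PP^n$.

Our argument does not require knowing any cone of $X$ in advance. Finite generation forces certain intersection products to vanish in $\CH_0(X)$, and not only numerically. On a generic hypersurface, such relations lift to relations between curve classes on $Y$ (section 2). This step is a form of Nori's connectivity theorem \cite{Nor}, and we prove it by the infinitesimal method of Nori and Voisin \cite{Voi}. The lifted relations integrate to an exact formula for volumes (section 3). After reduction modulo $p$, this formula forces the $\theta_i$ to annihilate $H^1$ (section 4). The use of Jacobians as uniform annihilators is borrowed from the theory of test elements in tight closure \cite{HH}. The theorems are proved in section 5.

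\section*{Notation}
We work over $\CC$ unless another field is named, and $\dim Y=n+1\ge3$. A statement holds for \emph{sufficiently ample} $A$ if there is a divisor $A_0$, depending only on $Y$ and the choices in \eqref{theta}, such that it holds whenever $A-A_0$ is nef. By Fujita's vanishing theorem \cite[1.4.35]{Laz}, a sufficiently ample divisor is very ample and kills the higher cohomology of any coherent sheaf given in advance. \emph{Very general} means outside countably many proper closed subsets. Chow groups have rational coefficients, and $\vol_X(D)$ is the volume of $D|_X$.

For divisors $D_1,\dots,D_k$ on $Y$, and $Z=X$ or $Y$, put
$$\Cox(Z;D_1,\dots,D_k)=\bigoplus_{m\in\ZZ^k}H^0\bigl(Z,\O_Z(m_1D_1+\dots+m_kD_k)\bigr).$$
If $Z$ is a Mori dream space, all such rings are finitely generated. Conversely, if the $D_i$ generate $\Pic(Z)$ and this ring is finitely generated, then $Z$ is a Mori dream space. We use such a ring as the Cox ring; the codimension of the irrelevant locus does not depend on the choice of generators. Finite generation passes to the subring with degrees in a finitely generated submonoid of $\ZZ^k$. For these facts see \cite{HK}, \cite[Chapter 1]{ADHL} and \cite[\S2]{Oka}.

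\section{Zero-cycles on the generic hypersurface}
Let $A$ be very ample. Regard $V=H^0(Y,A)$ as an affine space with function field $K$, let $\mathcal X\subset Y\times V$ be the universal hypersurface, and let $X_K$ be its generic fibre over $V$. Since $\mathcal X$ is a vector bundle over $Y$, homotopy invariance and localization show that the restriction map
\begin{equation}\label{restriction}
\CH^*(Y)\to\CH^*(X_K)
\end{equation}
is surjective. This observation is familiar from work on the Franchetta conjecture \cite{PSY}. We need to control the kernel on one-cycles, and we begin with a product of projective spaces.

\begin{lemma}\label{nori}
Let $P=\PP^N\times\PP^N$ and $L=\O(d,e)$ with $d,e\ge3N$. Then $\CH_1(P)$ injects into $\CH_0$ of the generic member of $|L|$.
\end{lemma}

\begin{proof}
Put $m=2N-1$ and $W=H^0(P,L)$. Suppose that $\beta\in\CH^m(P)$ restricts to zero. Then there is a non-empty affine open set $U\subset W$ such that the universal hypersurface $\mathcal Z\subset P\times U$ is smooth over $U$ and $\beta$ pulls back to zero in $\CH^m(\mathcal Z)$. So its cycle class vanishes in $H^m(\mathcal Z,\Omega^m_{\mathcal Z})$. If $\beta\neq0$, its class in $H^m(P\times U,\Omega^m_{P\times U})$ is non-zero, as one sees by restricting to a fibre. In view of the exact sequence
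$$0\to\Omega^m_{P\times U}(\log\mathcal Z)(-\mathcal Z)\to\Omega^m_{P\times U}\to\Omega^m_{\mathcal Z}\to0,$$
it is enough to show that $H^m$ of the first sheaf is zero. Since $U$ is affine, we may check this on the fibres $P\times\{f\}$. Let $E$ be the restriction of $T_{P\times U}(-\log\mathcal Z)$ to such a fibre. By Serre duality we have to prove
\begin{equation}\label{koszul}
H^1\bigl(P,\textstyle\bigwedge^mE\otimes K_P\otimes L\bigr)=0.
\end{equation}

Let $\mathscr D$ be the sheaf of differential operators of order at most one on $L$, an extension of $T_P$ by $\O_P$. Then $E$ is the kernel of the surjection
$$\mathscr D\oplus(W\otimes\O_P)\to L,\qquad(\partial,g)\mapsto\partial f+g.$$
Hence $E$ is an extension of $\mathscr D$ by $M=\ker(W\otimes\O_P\to L)$. The bundle in \eqref{koszul} therefore has a filtration whose quotients are direct summands of bundles $M^{\otimes i}\otimes\Omega_P^j\otimes L$ with $i\le m$.

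Let $M_d$ and $M_e$ be the kernels of the evaluation maps of $\O(d)$ and $\O(e)$ on $\PP^N$. There is an exact sequence
$$0\to M_d\boxtimes\bigl(H^0(\O(e))\otimes\O\bigr)\to M\to\O(d)\boxtimes M_e\to0,$$
and the four factors in the outer terms are $1$-regular. Each $\Omega^k_{\PP^N}$ is $(N+1)$-regular, and regularity of vector bundles on $\PP^N$ is subadditive under tensor products \cite[1.8.9]{Laz}. As $i+N+1\le3N\le d,e$, the bundle $M^{\otimes i}\otimes\Omega^j_P\otimes L$ is filtered by exterior tensor products of $0$-regular bundles. These have no higher cohomology, and \eqref{koszul} follows.
\end{proof}

\begin{proposition}\label{lift}
If $A$ is sufficiently ample, every $\alpha\in\CH_1(Y)$ which restricts to zero in $\CH_0(X_K)$ is numerically trivial.
\end{proposition}

\begin{proof}
Put $N=n+1$ and $d=3N$. Suppose first that
\begin{equation}\label{decomp}
A\sim dH+(d+1)H'\qquad\text{with $H$ and $H'$ very ample.}
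\end{equation}
Choose $g\colon Y\to P=\PP^N\times\PP^N$ with $g^*\O(1,0)=H$ and $g^*\O(0,1)=H'$. Let $Z$ be the generic hypersurface of bidegree $(d,d+1)$ in $P$. By Bertini's theorem, $g^{-1}(Z)$ is a smooth fibre of $\mathcal X\to V$ over a point with values in an extension of $\CC$. By specialization \cite[\S20.3]{Ful}, $\alpha$ restricts to zero on every such fibre. The projection formula then shows that $g_*\alpha$ restricts to zero in $\CH_0(Z)$. So $g_*\alpha=0$ by Lemma \ref{nori}, that is, $\alpha\cdot H=\alpha\cdot H'=0$.

Now fix divisors $G_1,\dots,G_\rho$ spanning $N^1(Y)$, and put $G_0=0$. The group $\Pic(Y)/d\Pic(Y)$ is finite. Represent each of its elements by a divisor $H'$ such that all $H'-dG_i$ are very ample. For one of these representatives we can write $A\sim dH+(d+1)H'$, and if $A$ is sufficiently ample then all $H+(d+1)G_i$ are very ample. Each pair $(H+(d+1)G_i,\,H'-dG_i)$ satisfies \eqref{decomp}. Hence $\alpha\cdot G_i=0$ for all $i$.
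\end{proof}

From now on $A$ is assumed to satisfy Proposition \ref{lift}. Lifting along \eqref{restriction} then defines a linear map
$$\Phi\colon\CH_0(X_K)\to N_1(Y).$$
For $z\in\CH_0(X_K)$, $c\in\CH_1(X_K)$ and a divisor $D$ on $Y$, it satisfies
\begin{equation}\label{Phi}
A\cdot\Phi(z)=\deg z,\qquad D\cdot\Phi(A\cdot c)=\deg(D\cdot c).
\end{equation}
The first formula is clear. For the second, lift $c$ to $\gamma\in\CH_2(Y)$; both sides equal $D\cdot A\cdot\gamma$.

\section{A formula for volumes}
Let $H$ be an ample divisor on $Y$ and put $D_t=H-tA$. The first lemma is a standard consequence of finite generation (compare \cite[\S4]{ELMNP}). We include the proof because we need it over the field $K$.

\begin{lemma}\label{zariski}
Let $X$ be either $X_K$ or a smooth member of $|A|$, and assume that $\Cox(X;H,A)$ is finitely generated. Then there are rational numbers $0=t_0<\dots<t_l=\tau$, a birational morphism $\mu\colon X'\to X$ from a smooth projective variety, and decompositions
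$$\mu^*D_t=P_t+N_t\qquad(0\le t\le\tau),$$
affine in $t$ on each $[t_j,t_{j+1}]$, with the following properties for rational $t$.
\begin{enumerate}[(i)]
\item $P_t$ is a semiample $\QQ$-divisor, $N_t$ is effective, and $N_0=0$.
\item $\vol_X(D_t)=(P_t^n)$. This number is positive for $t<\tau$, and $\vol_X(D_t)=0$ for $t\ge\tau$.
\item $(P_t^{n-1}\cdot N_t)=0$ for $t<\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subring $\bigoplus_{a,b\ge0}H^0(X,aH-bA)$ has finitely many non-zero homogeneous generators $s_i$, of degrees $(a_i,b_i)$ with $a_i>0$. Let $t_0<\dots<t_l=\tau$ be the distinct values of $u_i=b_i/a_i$. Since $H$ is ample, $t_0=0$ and $\tau>0$. For $t\in[0,\tau]$ let $Q_t$ be the polytope of all $(\lambda_i)$ with $\lambda_i\ge0$, $\sum\lambda_i=1$ and $\sum\lambda_iu_i=t$. For a prime divisor $E$ over $X$ put
$$\sigma_E(t)=\min_{\lambda\in Q_t}\sum_i\lambda_i\ord_E(s_i)/a_i.$$
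The graph of $\sigma_E$ is the lower boundary of the convex hull of the points $(u_i,\ord_E(s_i)/a_i)$, so $\sigma_E$ is affine on each $[t_j,t_{j+1}]$.

Sections of $kD_t$ are linear combinations of monomials in the $s_i$, so they vanish to order at least $k\sigma_E(t)$ along $E$. This bound is attained for every $E$ once $k$ is so divisible that all vertices of $Q_t$ come from monomials. Choose such a $k$ for all the $t_j$, with $kH$ base point free, and let $\mu$ resolve the base ideals of the systems $|kD_{t_j}|$. Define $N_t=\sum_{E\subset X'}\sigma_E(t)E$ and $P_t=\mu^*D_t-N_t$. Then $kP_{t_j}$ is base point free, and (i) follows by interpolation.

By construction, divisible multiples of $P_t$ and $\mu^*D_t$ have the same sections. The class $D_t$ is big on $X$ for $t<\tau$, and it has no effective multiple for $t>\tau$. Together with continuity of the volume, this gives (ii). Finally, $\vol(P_t+\epsilon N_t)$ is constant for $0\le\epsilon\le1$. The derivative of the volume at a nef and big class $P$ in the direction $N$ is $n(P^{n-1}\cdot N)$ by \cite[Theorem A]{BFJ}, so (iii) holds.
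\end{proof}

\begin{proposition}\label{volume}
Let $X\in|A|$ be very general. If $\Cox(X;H,A)$ is finitely generated, then
\begin{equation}\label{identity}
H^{n+1}=(n+1)\int_0^\infty\vol_X(H-tA)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
The data $Y,A,H$ are defined over a countable subfield $k_0\subset\CC$, and the coefficients of the equation of $X$ may be taken algebraically independent over $k_0$. Then $X$ and $X_K$ are both obtained from the generic hypersurface over $k_0$ by extending the ground field. Field extensions affect neither finite generation nor volumes, so we may replace $X$ by $X_K$.

Apply Lemma \ref{zariski} and consider the cycle classes
$$z(t)=\mu_*(P_t^n)\in\CH_0(X_K),\qquad c(t)=\mu_*(P_t^{n-1})\in\CH_1(X_K).$$
On each interval $[t_j,t_{j+1}]$ they are polynomials in $t$ with coefficients in the Chow groups, and adjacent polynomials agree at the common endpoint.

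Let $t$ be a rational interior point of one of the intervals, and let $E$ be a component of $N_t$. By (iii), the morphism defined by a multiple of $P_t$ maps $E$ to a variety of dimension at most $n-2$. The intersection of $n-1$ general hyperplanes misses this variety. Hence
$$P_t^{n-1}\cdot E=0\quad\text{in }\CH_0(X').$$
For the same reason, (ii) gives $P_\tau^n=0$ in $\CH_0(X')$. Since $N_t$ is effective and affine on the interval, its derivative is supported on the components of $N_t$. The projection formula now yields
$$z(t)=D_t\cdot c(t),\qquad z'(t)=-nA\cdot c(t).$$

Put $v(t)=D_t\cdot\Phi(z(t))$. This extends to a continuous, piecewise polynomial function on $[0,\tau]$, with $v(0)=H^{n+1}$ and $v(\tau)=0$. At rational interior points, \eqref{Phi} gives
\begin{align*}
v'(t)&=-A\cdot\Phi(z(t))-nD_t\cdot\Phi(A\cdot c(t))\\
&=-\deg z(t)-n\deg(D_t\cdot c(t))=-(n+1)\vol_X(D_t).
\end{align*}
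By continuity this holds throughout the interior of each interval. Integrating from $0$ to $\tau$ gives \eqref{identity}.
\end{proof}

\section{Annihilating the first cohomology}
Formula \eqref{identity} says that, asymptotically, almost every section on $X$ extends to $Y$. To control \emph{all} sections we pass to positive characteristic. The first lemma restates the formula as the vanishing of the asymptotic cohomological function $\hat h^1$ studied in \cite{dFKL}.

\begin{lemma}\label{asymptotic}
Let $Y$ be a smooth projective variety of dimension $n+1$ over an algebraically closed field of any characteristic. Let $H$ be ample, $A$ very ample and $X\in|A|$ smooth. If \eqref{identity} holds, then for every integer $j\ge0$,
$$h^1(Y,k(H-jA))=o(k^{n+1}).$$
\end{lemma}

\begin{proof}
Let $\delta_{k,i}$ be the dimension of the cokernel of $H^0(Y,kH-iA)\to H^0(X,kH-iA)$. The restriction sequences give
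\begin{gather}
\sum_{i\ge0}\delta_{k,i}=\sum_{i\ge0}h^0(X,kH-iA)-h^0(Y,kH),\label{telescope}\\
h^1(Y,kH-(i+1)A)\le h^1(Y,kH-iA)+\delta_{k,i}.\label{step}
\end{gather}
The functions $t\mapsto n!\,k^{-n}h^0(X,kH-\lfloor kt\rfloor A)$ on $[0,\infty)$ are non-increasing, uniformly bounded, and supported in a fixed bounded interval. Comparing with rational values slightly smaller than $t$, and using continuity of the volume, we see that their upper limit is at most $\vol_X(D_t)$. By Fatou's lemma and \eqref{identity},
$$\sum_{i\ge0}h^0(X,kH-iA)\le\frac{H^{n+1}}{(n+1)!}\,k^{n+1}+o(k^{n+1}).$$
So the sum \eqref{telescope} is $o(k^{n+1})$. As $h^1(Y,kH)=0$ for large $k$, adding the inequalities \eqref{step} for $0\le i<kj$ proves the lemma.
\end{proof}

\begin{lemma}\label{frobenius}
Let $Y$ be a smooth projective variety of dimension $N$ over an algebraically closed field of characteristic $p>0$. Let $\pi\colon Y\to\PP^N$ be finite and separable, let $B=\pi^*\O(1)$, and let $\theta\in H^0(Y,K_Y+(N+1)B)$ be the Jacobian determinant of $\pi$. If $D$ is a divisor with $h^1(Y,k(D+B))=o(k^N)$, then multiplication by $\theta$ is zero on $H^1(Y,D)$.
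\end{lemma}

\begin{proof}
Let $q$ be a power of $p$ and let $F$ be the $q$-th power Frobenius. For a line bundle $L$, the iterated Cartier operator is a linear map $C\colon F_*(\omega\otimes L^q)\to\omega\otimes L$ \cite[\S1.3]{BK}. Let $\Omega$ be the standard generator of $\omega_{\PP^N}(N+1)$, so that $\theta=\pi^*\Omega$. If $u$ is a monomial of degree $(N+1)(q-1)$ in $x_0,\dots,x_N$, then $C(u\Omega)=\Omega$ for $u=(x_0\cdots x_N)^{q-1}$, and $C(u\Omega)=0$ otherwise. The Cartier operator commutes with \'etale pull-back and $\pi$ is generically \'etale, so the same formulas hold on $Y$ with $\theta$ in place of $\Omega$.

Let $u_1,\dots,u_\nu$ be the monomials of degree $q$ with all exponents less than $q$. There are $\nu=\binom{q+N}{N}-N-1$ of them. Put $u_i'=(x_0\cdots x_N)^{q-1}/u_i$ and define $\O_Y$-linear maps
$$\O_Y(D)\xrightarrow{\ \alpha_i\ }F_*\O_Y(q(D+B))\xrightarrow{\ \beta_i\ }\O_Y(D+K_Y+(N+1)B)$$
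by $\alpha_i(s)=s^qu_i$ and $\beta_i(s)=C(su_i'\theta)$. Then $\beta_i\alpha_i$ is multiplication by $\theta$, while $\beta_i\alpha_j=0$ for $i\ne j$. So the direct sum of $\nu$ copies of $\theta$ factors through the middle sheaf. Taking cohomology, we find
$$\nu\cdot\rank\bigl(\theta|_{H^1(Y,D)}\bigr)\le h^1(Y,q(D+B)).$$
Since $\nu\sim q^N/N!$ as $q\to\infty$, the rank is zero.
\end{proof}

We now return to characteristic zero.

\begin{proposition}\label{annihilate}
Let $D$ be a divisor on $Y$ and let $X\in|A|$ be very general. If $\Cox(X;D+B,A)$ is finitely generated, then every $\theta_i$ is zero on $H^1(Y,D)$.
\end{proposition}

\begin{proof}
Choose $j\ge0$ such that $H=D+B+jA$ is ample. Then $\Cox(X;H,A)$ is finitely generated, so \eqref{identity} holds and we have the data of Lemma \ref{zariski} on $X$.

Spread out $Y$, $X$, $\mu$, the $\pi_i$, the divisors $A,B,D$, and the finitely many divisors $P_{t_0},\dots,P_{t_l}$ and $N_{t_0},\dots,N_{t_l}$ over a finitely generated subring of $\CC$. After localizing, we may assume the following on all geometric fibres. The varieties are smooth and irreducible, $\mu$ is birational, the $\pi_i$ are finite and separable, $H$ is ample and $A$ is very ample. The $P_t$ are semiample and the $N_t$ effective for $t=t_0,\dots,t_l$, and hence for all rational $t\in[0,\tau]$. By generic freeness and base change, we may also assume that the rank of each $\theta_i$ on $H^1(D)$ is constant. Let a subscript $s$ denote a geometric fibre of positive characteristic.

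We claim that \eqref{identity} holds for $X_s\subset Y_s$. Let $0\le t<\tau$ be rational. Intersection numbers are constant in the family, so $(P_t^n)>0$ and $(P_t^{n-1}\cdot N_t)=0$ on $X'_s$. Thus a multiple of $P_t$ defines a birational morphism from $X_s'$ onto a normal variety, and $N_t$ is exceptional for it. Adding an effective exceptional divisor creates no new sections, so
$$\vol_{X_s}(D_t)=(P_t^n)=\vol_X(D_t).$$
Both volumes are continuous and non-increasing in $t$. They therefore agree on $[0,\tau]$ and vanish for $t\ge\tau$, which proves the claim.

By Lemma \ref{asymptotic}, $h^1(Y_s,k(D+B))=o(k^{n+1})$. By Lemma \ref{frobenius}, each $\theta_i$ has rank zero on $H^1(Y_s,D)$, and hence also on $H^1(Y,D)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (ii) is Proposition \ref{annihilate}. For (i), note that the products $\theta_k\theta_l$ define a surjection $\O_Y(-2G)^{\oplus r^2}\to\O_Y$. If $A$ is sufficiently ample, the kernel twisted by $A$ has no $H^1$. The equation $f$ of $X$ can then be written as
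$$f=\sum_kg_k\theta_k,\qquad g_k=\sum_lg_{kl}\theta_l,\qquad g_{kl}\in H^0(Y,A-2G).$$

Let $s\in H^0(X,\O_X(D))$. The obstruction to extending $s$ lies in $H^1(Y,D-A)$ and is killed by each $\theta_i$. So $\theta_is=s_i|_X$ for some $s_i\in H^0(Y,D+G)$, and
$$\theta_js_i-\theta_is_j=fu_{ij}\qquad\text{with }u_{ij}\in H^0(Y,D+2G-A).$$
We have $\theta_ku_{ij}=\theta_ju_{ik}-\theta_iu_{jk}$, as one checks after multiplying by $f$. Put $w_i=\sum_kg_ku_{ik}$. Then $\theta_jw_i-\theta_iw_j=fu_{ij}$. The sections $(s_i-w_i)/\theta_i$ on the open sets $\{\theta_i\neq0\}$ therefore glue to a section $\tilde s\in H^0(Y,D)$. On $X$ we get
$$s\,\theta_i=\tilde s\,\theta_i+w_i=\sum_lm_{il}\theta_l,\qquad m_{il}=\delta_{il}\tilde s+\sum_kg_{kl}u_{ik}\in H^0(Y,D).$$
The vector $(\theta_1,\dots,\theta_r)$ vanishes nowhere, so $\det(s\delta_{il}-m_{il})=0$ on $X$. This is the required equation.
\end{proof}

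\begin{proof}[Proof of Theorem \ref{main}]
We have $q(X)=q(Y)$, so if $q(Y)>0$ neither variety is a Mori dream space. Assume $q(Y)=0$. Then $\Pic(Y)$ is countable, so Proposition \ref{annihilate} applies to a very general $X$ for all $D$ at once. Restriction is an isomorphism $\Pic(Y)\simeq\Pic(X)$. This is the Lefschetz theorem for $n\ge3$; for $n=2$ it is the Noether--Lefschetz theorem of \cite{RS}, which applies since $A$ is very ample and $K_Y+A$ is globally generated. Choose divisors $D_1=A,D_2,\dots,D_k$ generating $\Pic(Y)$, and put
$$R=\Cox(Y;D_1,\dots,D_k),\qquad S=\Cox(X;D_1,\dots,D_k).$$
If $f$ is the equation of $X$, then $R/(f)$ is a subring of the domain $S$.

(i) Suppose that $X$ is a Mori dream space. By Proposition \ref{annihilate}, the hypothesis of Theorem \ref{dichotomy}(i) holds, so $S$ is integral over $R/(f)$. Since $S$ is a finitely generated algebra, it is a finite $R/(f)$-module, and $R/(f)$ is finitely generated by the Artin--Tate lemma. Lift a finite set of homogeneous generators to $R$. Together with $f$ the lifts generate $R$, by induction on the non-negative integer $D\cdot A^n$ for effective $D$. So $Y$ is a Mori dream space.

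Let $\mathbf B$ denote the stable base locus. At a point of $\mathbf B(D)\cap X$, all coefficients of the equation in Theorem \ref{dichotomy}(i) vanish, and hence so does $s$. Applying this to the multiples of $D$ gives
$$\mathbf B(D|_X)=\mathbf B(D)\cap X.$$
A very general $X$ contains no component of any proper subset of the form $\mathbf B(D)$, and is contained in no such subset. Hence the effective cones agree, and so do the movable cones. If $D|_X$ is ample, then $\mathbf B(D)$ misses $X$, so it is finite and $D$ is nef. Thus the nef cones agree too.

(ii) By (i) we may assume that $Y$ is a Mori dream space, and then $X$ is one if and only if $S$ is finite over $R/(f)$. Let $I\subset\Spec R$ be the irrelevant locus. Its complement is the torus bundle over $Y$ defined by $D_1,\dots,D_k$. Since $A$ is ample, $I$ lies in the integral hypersurface $\overline X=\Spec R/(f)$. The open set $\widehat X=\overline X\setminus I$ is the restriction of the torus bundle to $X$, so it is smooth and its ring of functions is $S$.

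Let $\widetilde X\supset\widehat X$ be the normalization of $\overline X$. Then $S$ is finite over $R/(f)$ if and only if every function on $\widehat X$ extends to $\widetilde X$. As $\widetilde X$ is normal and affine, this holds if and only if $\widetilde X\setminus\widehat X$ contains no divisor. Equivalently, $I$ has codimension at least two in $\overline X$, that is, at least three in $\Spec R$.
\end{proof}

\section{Surfaces and examples}

\begin{proof}[Proof of Corollary \ref{surfaces}]
If $q(Y)=0$ and $\rho(Y)=1$, the same holds for $X$ by the Noether--Lefschetz theorem, so $X$ is a Mori dream space.

Conversely, let $X$ be a Mori dream space. Then $q(Y)=0$, and $\theta_1$ annihilates $H^1(Y,D)$ for every $D$ by Proposition \ref{annihilate}. By Serre duality it also annihilates every $H^2(Y,D)$. Let $\Delta$ be the divisor of $\theta_1$. For $i=1,2$, the group $H^i(Y,kD)$ is then a quotient of $H^{i-1}(\Delta,\O_\Delta(kD+G))$, so it has dimension $O(k^2)$. If neither $D$ nor $-D$ is pseudoeffective, then $H^0(Y,kD)$ and $H^3(Y,kD)$ vanish for large $k$, and Riemann--Roch gives $D^3=0$. When $\rho(Y)\ge2$, such classes form a non-empty open cone in $N^1(Y)$, because the pseudoeffective cone is closed and contains no line. The cubic form would then vanish identically, which is absurd. So $\rho(Y)=1$.
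\end{proof}

\begin{example}
Let $Y$ have dimension at least three and Picard number at least two. Cut $Y$ down to a smooth threefold by very ample divisors and apply Corollary \ref{surfaces}. We obtain smooth complete intersection surfaces in $Y$, with the same Picard group as $Y$, which are not Mori dream spaces.
\end{example}

\begin{example}
Suppose that $g\colon Y\to Z$ is a morphism to a projective variety which is not finite and has all fibres of dimension at most one. A general sufficiently ample $X$ contains no curve in a fibre, by a dimension count. The pull-back of an ample divisor on $Z$ is then ample on $X$ but not on $Y$. By Theorem \ref{main}(i), a very general such $X$ is not a Mori dream space. This covers $\PP^1\times Z$ for every smooth $Z$ of dimension at least two, all conic bundles, and all blow-ups along smooth centres of codimension two.
\end{example}

\begin{remark}
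Both hypotheses on $X$ in Theorem \ref{main} are needed. For $n\ge3$, the irrelevant locus of $\PP^1\times\PP^n$ has codimension two. Yet general hypersurfaces of bidegree $(d,e)$ with $d\le n$ are Mori dream spaces \cite{Ott}, and so are special smooth hypersurfaces of every positive bidegree \cite{PIS}. Our proof uses the transcendence of the coefficients of $X$ in an essential way, and it does not address the question over $\overline{\mathbb F}_p$ raised in \cite{Ott}.
\end{remark}

\end{document}
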